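# Constructing Initial Algebras Without Weak Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pitts and Steenkamp showed constructively that an endofunctor of a cocomplete category has an initial algebra if it preserves colimits indexed by a *size*, and they used the weak choice principle WISC to find such functors. We prove a stronger theorem, in which the functor need only send unions to covers and the algebras may be subject to equations. For quotients of sums of representable functors, this lets us replace WISC by a strictly weaker boundedness axiom, which over ZF is also necessary. For functors with bounded supports, such as symmetric containers, we need only a pigeonhole principle that is a theorem of ZF and holds in every Grothendieck topos over ZF. Supports cannot be dispensed with: in Gitik's model of ZF, the functor $1+X^{\mathbb N}/\mathrm{fin}$ has no initial algebra.

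## 1 Introduction

An *algebra* for an endofunctor $F:\mathcal C\to\mathcal C$ is a morphism $a:FA\to A$. It is *initial* if it has exactly one homomorphism to each algebra. Initial algebras give the semantics of inductive types. When a type involves both infinite arities and quotients, the classical existence proof, due to Adámek [2], uses excluded middle to iterate $F$ along the ordinals and the Axiom of Choice to see that the iteration stops. Neither is available in the internal logic of a general topos.

Pitts and Steenkamp [17] avoid excluded middle by replacing limit ordinals with *sizes*, which are transitive, directed, well-founded relations.

**Theorem 1.1 (Pitts and Steenkamp).** *If $\mathcal C$ is cocomplete and $F$ preserves colimits of shape $\kappa$ for some size $\kappa$, then $F$ has an initial algebra.*

To apply this they weaken the Axiom of Choice to WISC. Under that axiom they show that the *sized* functors, which satisfy the hypothesis of Theorem 1.1, are closed under small colimits and, in the set-valued case, small limits. We ask how much of WISC is needed. For these closure properties it cannot be avoided: if $(-)^X$ is sized, then WISC holds for $X$ (Proposition 4.6). To go further one needs a stronger initial algebra theorem.

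We prove one in Section 3. Theorem 3.4 is stated relative to a factorization system, and Theorem 1.1 is the case of the trivial system. In general the functor need only send unions to covers. The theorem also constructs initial algebras for the equational systems of Fiore and Hur [6], addressing a question raised in [17, Section 5]. To apply it we introduce two axioms, with
$$\mathrm{WISC}\;\Longrightarrow\;\mathrm{BND}\;\Longrightarrow\;\mathrm{PH}.$$
Neither implication reverses, in the second case assuming the consistency of large cardinals.

* The boundedness axiom BND gives initial algebras, with arbitrary equations, for all *petty* endofunctors of presheaf categories (Theorem 4.4). These include all small colimits of representable functors and all sized endofunctors of $\mathbf{Set}$. Over ZF, BND is equivalent to this conclusion (Theorem 4.5).
* The pigeonhole principle PH gives initial algebras for all *narrow* endofunctors of $\mathbf{Set}$, and final coalgebras for those that preserve injections (Theorems 5.10 and 5.11). These include symmetric containers, the main example in [17]. PH has no choice content: it is provable in ZF and holds in all sheaf toposes over ZF.

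The best one could hope for is that WISC can simply be deleted, so that every small colimit of representable endofunctors of $\mathbf{Set}$ has an initial algebra. Section 6 shows that this is not provable even in ZF, again assuming the consistency of large cardinals. One question remains open: we do not know whether PH is provable constructively.

## 2 Constructive meta-theory

We use intuitionistic logic with power sets, quotients, W-types and unique choice. We define families of sets by well-founded recursion, and we form subsets using formulas that quantify over all small sets. All this is available both in IZF and in the toposes with universes used in [17]. Results that need more are labelled with the axiom used. Those labelled [ZF] are classical but do not use choice.

A relation $<$ on $W$ is *well-founded* if it admits induction. A *size* is a set $\kappa$ with a transitive well-founded relation, a given element, and a given strict upper bound for each pair of elements. A *diagram* $D:\kappa\to\mathcal C$ consists of objects $D_i$ and morphisms $D_{j,i}:D_j\to D_i$ for $j<i$, compatible with composition.

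A *signature* $\Sigma$ is a family of sets $(B_a)_{a\in A}$. A size is *$\Sigma$-filtered* if every function $B_a\to\kappa$ has a strict upper bound. A functor is *sized* if, for some $\Sigma$, it preserves colimits over all $\Sigma$-filtered sizes.

A family $(E_c)_{c\in C}$ is a *wisc* for $X$ if for every surjection $p:Y\to X$ there are $c$ and $g:E_c\to Y$ with $pg$ surjective. The axiom WISC says that every set has a wisc. (In [17], $Y$ may lie in the next universe.) We use two facts from [17, Section 4]: every signature has a filtered size, and under WISC every family of sets has a common wisc.

## 3 Reduced inflationary iteration

In this section $\mathcal C$ is a locally small category with chosen small colimits, $F$ is an endofunctor of $\mathcal C$, and $(\mathcal E,\mathcal M)$ is an orthogonal factorization system. We call the members of $\mathcal E$ *covers*. We assume that covers are epimorphisms. We also assume that for each object $X$ we are given a small family of covers with domain $X$ that contains every such cover up to isomorphism.

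Two examples matter here. In the *trivial* system, which exists in any $\mathcal C$, the covers are the isomorphisms. In a presheaf category we take the epimorphisms as covers and the monomorphisms as $\mathcal M$.

Covers are closed under composition, pushout and small wide pushout. If $v$ is epic and $uv$ is a cover, then $u$ is a cover, since it is a pushout of $uv$ along $v$.

Call a possibly large family $(m_s:Y\to A_s)_s$ *reduced* if every cover through which all the $m_s$ factor is an isomorphism.

**Lemma 3.1.**

1. *Every family $(f_s:X\to A_s)_s$ has a specified factorization $f_s=m_se$, with $e$ a cover and $(m_s)_s$ reduced.*
2. *Suppose $(m_s)_s$ is reduced, $d$ is a cover and $v_sd=m_su$ for all $s$. Then there is a unique $w$ with $wd=u$ and $m_sw=v_s$ for all $s$.*
3. *If $(m_s)_s$ is reduced and every $m_s$ factors through $q$, then $q\in\mathcal M$.*
4. *If all coequalizers are covers, then reduced families are jointly monic.*

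*Proof.* (1) Among the given covers with domain $X$, take those through which every $f_s$ factors, and let $e$ be their wide pushout. Factorizations through an epimorphism are unique, so each $f_s$ factors as $m_se$. Suppose all the $m_s$ factor through a cover $e'$. Then $e'e$ is isomorphic to one of the covers used to form $e$, so $e=re'e$ for some $r$. Hence $re'=1$, and the epimorphism $e'$ is invertible.

(2) Every $m_s$ factors through the pushout of $d$ along $u$, which is therefore invertible. This gives $w$, and $w$ is unique because $d$ is epic.

(3) Every $m_s$ factors through the $\mathcal E$-part of $q$, which is therefore invertible.

(4) If $m_sf=m_sg$ for all $s$, then the coequalizer of $f$ and $g$ is invertible. ∎

**Definition 3.2.** A *$\kappa$-union* is a cocone $(q_i:D_i\to X)_{i\in\kappa}$ such that each $q_i$ is in $\mathcal M$ and the induced morphism $\operatorname{colim}_iD_i\to X$ is a cover. We say that $F$ *covers* this union if $\operatorname{colim}_iFD_i\to FX$ is a cover.

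For the trivial system, unions are colimit cocones, and $F$ covers a union exactly when it preserves that colimit.

The inflationary iteration of [17] is $D_i=\operatorname{colim}_{j<i}FD_j$. We modify it by passing, at each stage, to the joint image in a given class of algebras. Write $\kappa_\infty$ for $\kappa$ with a new top element $\infty$.

**Lemma 3.3.** *Let $\kappa$ be a size and $\mathcal A$ a class of $F$-algebras. There are a diagram $Q:\kappa_\infty\to\mathcal C$, morphisms $\iota_{j,i}:FQ_j\to Q_i$ for $j<i$, and morphisms $h_i^A:Q_i\to A$ for $(A,a)\in\mathcal A$, such that*
$$\iota_{j,i}\circ FQ_{k,j}=\iota_{k,i}=Q_{j,i}\circ\iota_{k,j}\qquad(k<j<i),\tag{1}$$
$$h_i^A\circ\iota_{j,i}=a\circ Fh_j^A,\qquad h_i^A\circ Q_{j,i}=h_j^A\qquad(j<i).\tag{2}$$
*For each $i$, the induced morphism $e_i:\operatorname{colim}_{j<i}FQ_j\to Q_i$ is a cover and the family $(h_i^A)_A$ is reduced. The morphisms $q_i=Q_{i,\infty}$, for $i\in\kappa$, form a $\kappa$-union.*

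*Proof.* We use well-founded recursion. Suppose the data are defined below $i$. By (2), the morphisms $a\circ Fh_j^A$ for $j<i$ form a cocone, and so induce a morphism $\operatorname{colim}_{j<i}FQ_j\to A$. Factor this family as $h_i^Ae_i$ by Lemma 3.1(1), and let $\iota_{j,i}$ be the components of $e_i$.

For $j<i$, the morphisms $\iota_{k,i}$ with $k<j$ induce $u:\operatorname{colim}_{k<j}FQ_k\to Q_i$, and $h_i^Au=h_j^Ae_j$. Lemma 3.1(2) gives $Q_{j,i}$ with $Q_{j,i}e_j=u$ and $h_i^AQ_{j,i}=h_j^A$. Thus (1) and (2) hold. We have $Q_{j,i}Q_{k,j}=Q_{k,i}$ because both sides agree on the jointly epic family $(\iota_{l,k})_{l<k}$.

Each step is determined by the earlier ones, so the partial constructions agree where they overlap, as in [17, Section 3]. The $h_i^A$ are determined by (2), so only small data need be recorded in the recursion.

Each $q_i$ is in $\mathcal M$ by Lemma 3.1(3). For $i<j$ in $\kappa$, consider the composite of $\iota_{i,j}$ with the injection $Q_j\to\operatorname{colim}_{k\in\kappa}Q_k$. By (1) and directedness it does not depend on $j$. These composites induce $v:\operatorname{colim}_{i\in\kappa}FQ_i\to\operatorname{colim}_{k\in\kappa}Q_k$, and $v$ is epic because each $e_j$ is. If $u:\operatorname{colim}_{k\in\kappa}Q_k\to Q_\infty$ is the induced morphism, then $uv=e_\infty$. So $u$ is a cover. ∎

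We call $Q$ the *reduced inflationary iteration* of $F$ over $\kappa$.

An *equational system* over $F$ [6] consists of an endofunctor $G$ and two functors $L,R$ from $F$-algebras to $G$-algebras that commute with the forgetful functors to $\mathcal C$. Its algebras are the $F$-algebras $A$ for which the structure maps $L(A),R(A):GA\to A$ are equal.

**Theorem 3.4 (Initial algebras via reduced iteration).** *Suppose $F$ covers the union $(q_i)_{i\in\kappa}$ of Lemma 3.3. Then $Q_\infty$ carries an algebra structure with exactly one homomorphism to each member of $\mathcal A$.*

*In particular, if $F$ covers all $\kappa$-unions for some size $\kappa$, then $F$ has an initial algebra. If moreover all coequalizers are covers, then every equational system over $F$ has an initial algebra.*

*Proof.* Write $h^A$ for $h_\infty^A$, and let $d:\operatorname{colim}_{i\in\kappa}FQ_i\to FQ_\infty$ be the induced cover. By (2) we have $h^Ae_\infty=a\circ Fh^A\circ d$ for every $A\in\mathcal A$. Lemma 3.1(2) gives $\iota:FQ_\infty\to Q_\infty$ with $\iota d=e_\infty$ and $h^A\iota=a\circ Fh^A$. So each $h^A$ is a homomorphism.

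Let $h:Q_\infty\to A$ be any homomorphism, and put $q_\infty=1$. We show $hq_i=h_i^A$ by induction on $i\in\kappa_\infty$. For $j<i$,
$$hq_i\iota_{j,i}=h\iota_{j,\infty}=h\iota\circ Fq_j=a\circ F(hq_j)=a\circ Fh_j^A=h_i^A\iota_{j,i},$$
and the $\iota_{j,i}$ are jointly epic. The case $i=\infty$ gives $h=h^A$.

Taking $\mathcal A$ to be the class of all algebras gives an initial algebra. For an equational system, take $\mathcal A$ to be the class of its algebras. Then
$$h^A\circ L(Q_\infty)=L(A)\circ Gh^A=R(A)\circ Gh^A=h^A\circ R(Q_\infty)$$
for all $A\in\mathcal A$. By Lemma 3.1(4), $Q_\infty$ belongs to $\mathcal A$. ∎

Note that no condition is imposed on $G$.

## 4 Initial algebras for petty endofunctors

To factor a function through a stage of a colimit, one must bound the stages at which its values appear and also choose representatives. For a union of subsets there are no representatives to choose. The next axiom provides just the bound.

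**Axiom 4.1 [BND].** For every set $B$ there is a size $\kappa$ that *bounds* $B$, meaning that for every relation $R\subseteq B\times\kappa$ there is $i\in\kappa$ with
$$\forall b\in B.\;(\exists j.\,R(b,j))\Rightarrow\exists j<i.\,R(b,j).$$

**Proposition 4.2.** *WISC implies BND.*

*Proof.* Let $(E_c)_c$ be a common wisc for all subsets of $B$, and let $\kappa$ be filtered for this signature. A relation $R$ projects onto its domain, so there is some $g:E_c\to R$ whose first component reaches every element of that domain. Take $i$ to be a strict upper bound for the second component of $g$. ∎

**Definition 4.3.** An endofunctor $F$ of a presheaf category is *petty* if there is a small family of presheaves $(A_c)_c$ such that every element of every $FX$ lies in the image of $Fg$ for some $c$ and some $g:A_c\to X$.

The term is borrowed from Freyd [8]. Small sums of functors $\mathrm{Hom}(A,-)\cdot C$ are petty, and so are all their quotients.

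**Theorem 4.4 [BND] (Petty endofunctors have initial algebras).** *Every petty endofunctor of a presheaf category has an initial algebra, and so does every equational system over it.*

*Proof.* Let $B$ be the disjoint union of the sets of elements of the $A_c$, and let $\kappa$ bound $B$. Consider a $\kappa$-union $X=\bigcup_iD_i$ and a morphism $g:A_c\to X$. Relate each element $b$ of $A_c$ to those $j$ with $g(b)\in D_j$. A bound $i$ for this relation shows that $g$ factors through $D_i$. Hence every element of $FX$ comes from some $FD_i$, and Theorem 3.4 applies. ∎

In particular, BND gives the QW-types and QWI-types that are constructed in [7] using WISC. It also handles composites. If $F$ and $G$ are petty, then so is $(X,Y)\mapsto(GY,FX)$, and by Lambek's lemma the first component of its initial algebra is initial for $GF$.

Classically, the axiom cannot be weakened. The functor in the next proof adapts an equational theory of Blass [5].

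**Theorem 4.5 [ZF].** *The following are equivalent.*

1. *There are arbitrarily large regular cardinals.*
2. *BND holds.*
3. *Every petty endofunctor of a presheaf category has an initial algebra.*

*Proof.* (1)⇒(2). Given $B$, take an infinite regular $\lambda$ so large that no subset of $B$ maps onto it. For $R\subseteq B\times\lambda$, the least witnesses $\min\{j\mid R(b,j)\}$ form a subset of $\lambda$ that is an image of a subset of $B$. Its order type is less than $\lambda$, so it is bounded.

(2)⇒(3) is Theorem 4.4.

(3)⇒(1). Suppose all regular cardinals are less than the infinite ordinal $\theta$. By a *sequence* we mean a function whose domain is an ordinal less than $\theta$. Every ordinal then has a cofinal sequence.

We work in the category of directed multigraphs. For sequences $g,g'$ of vertices of $X$, write $g\preceq g'$ if there are a function $\phi:\operatorname{dom}g\to\operatorname{dom}g'$ and a family of edges $g(b)\to g'(\phi b)$, indexed by $b\in\operatorname{dom}g$. The vertices of $FX$ are the sequences, modulo the least equivalence relation that identifies $g$ and $g'$ when $g\preceq g'\preceq g$. Its edges are the pairs $([g],[g'])$ with $g\preceq g'$. This functor is petty: vertices come from discrete graphs on ordinals below $\theta$, and edges come from the bipartite graphs of the functions $\phi$.

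Suppose $(I,\iota)$ is an initial algebra. Since $I\cong FI$, it has no parallel edges. By recursion we define vertices $x_\alpha$, with an edge $x_\beta\to x_\alpha$ whenever $\beta\le\alpha$, by putting
$$x_\alpha=\iota[x\circ s]\quad\text{for any sequence $s$ cofinal in $\alpha$.}$$
To justify this, let $s$ and $s'$ be cofinal in $\beta$ and $\alpha$ respectively, with $\beta\le\alpha$. Let $\phi b$ be least with $s(b)\le s'(\phi b)$. By induction there is a unique edge $x_{s(b)}\to x_{s'(\phi b)}$, so $x\circ s\preceq x\circ s'$. The case $\beta=\alpha$ shows that $x_\alpha$ is well defined, and the general case gives the edge.

For any ordinal $\delta$, the graph $(\delta+1,\le)$ is an algebra under $[g]\mapsto\min(\delta,\sup_b(g(b)+1))$. By induction, the homomorphism from $I$ sends $x_\alpha$ to $\alpha$ for all $\alpha\le\delta$. So the vertex set of $I$ maps onto every nonzero ordinal, which is impossible. ∎

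Karagila [13, Sections 4 and 5] constructs a model of ZF in which WISC fails, as a submodel of a cofinality-preserving class-generic extension. It has arbitrarily large regular cardinals, so BND is strictly weaker than WISC. By the next result, in that model some representable functors are not even sized.

**Proposition 4.6.** *Every sized endofunctor of $\mathbf{Set}$ is petty. If $(-)^X$ is sized, then $X$ has a wisc for surjections in $\mathbf{Set}$.*

*Proof.* Let $F$ preserve colimits over $\Sigma$-filtered sizes, and let $p:Y\to X$ be surjective. Extend $\Sigma$ by a constant, a binary symbol, and a further constant for each $y\in Y$. The well-founded terms over this signature, ordered by the proper subterm relation, form a $\Sigma$-filtered size. Put
$$D_t=\{p(y)\mid y\text{ occurs in }t\}.$$
The colimit of $D$ is $X$, so every element of $FX$ comes from some $FD_t$.

Replacing each label $y$ in $t$ by a single blank symbol gives a term $s$ in a set $T$ that depends only on $\Sigma$. Let $L_s$ be the set of positions of blanks in $s$. Then $t$ determines a function $g:L_s\to Y$, and $D_t$ is the image of $pg$.

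Taking $p$ to be the identity shows that $F$ is petty, with the quotients of the sets $L_s$ as the required family. If $F=(-)^X$, then the identity of $X$ comes from some $FD_t$. So $pg$ is surjective, and $(L_s)_{s\in T}$ is a wisc for $X$. ∎

## 5 Initial algebras for narrow endofunctors

In Gitik's model [9], every limit ordinal has cofinality $\omega$, so BND fails. Nevertheless ZF proves that the hereditarily countable sets form a set [12]. We now isolate a principle that accounts for this constructively. Where BND asks for a stage beyond which nothing happens, this principle will supply a single step at which nothing happens.

**Definition 5.1.** Fix a set $K$, a well-founded relation $(W,<)$ and a size $\kappa$. By recursion on $w\in W$, call $S\subseteq\kappa$ *$w$-large* if every function $c:S\to K$ has a fibre that contains two elements $i<j$ and is $v$-large for all $v<w$.

By induction, a superset of a $w$-large set is $w$-large.

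**Axiom 5.2 [PH].** For all $K$ and $(W,<)$ there is a size that is $w$-large for every $w\in W$.

**Proposition 5.3.**

1. *BND implies PH.*
2. *[ZF] PH holds in the topos of sheaves on any small site. In particular, it is a theorem of ZF.*

*Proof.* (1) Let $\kappa$ bound $\mathcal P(K)$. Call $S\subseteq\kappa$ *cofinal* if every element of $\kappa$ lies strictly below an element of $S$. Given $c:S\to K$ with $S$ cofinal, put $K_i=\{c(j)\mid j\in S,\ i<j\}$. These sets are inhabited and decrease with $i$.

Relate $T\subseteq K$ to $i$ when $T=K_i$, and let $i^*$ bound this relation. Each $K_i$ equals some $K_{i'}$ with $i'<i^*$, and so contains $K_{i^*}$. Thus the fibre over any element of $K_{i^*}$ is cofinal. Every cofinal set contains two elements $i<j$. By induction on $w$, all cofinal sets, including $\kappa$, are $w$-large.

(2) Slices of such toposes are of the same kind, so we may take $K$ and $W$ to be sheaves. For a subsheaf $V\subseteq W$, put $\Phi V=\{w\mid\forall v<w.\ v\in V\}$, and for ordinals $\alpha$ put $W_\alpha=\bigcup_{\beta<\alpha}\Phi W_\beta$. Since the subsheaves form a set, this chain reaches a fixed point $W_\delta$. By well-foundedness, $W_\delta=W$.

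Let $|K|$ be the disjoint union of the sets $K(U)$ over the objects $U$ of the site. Define ordinals by
$$\mu_\alpha=\sup(\{2\}\cup\{\lambda_\beta\mid\beta<\alpha\}),\qquad \lambda_\alpha=\text{the least ordinal that does not inject into }|K|\times\mu_\alpha.$$
Take a limit ordinal $\lambda\ge\mu_\delta$. The constant sheaf $\Delta\lambda$ is a size; its well-foundedness follows by transfinite induction on $\lambda$.

We show by induction on $\alpha$ that if $T\subseteq\lambda$ has order type at least $\lambda_\alpha$, then internally $\Delta T$ is $w$-large for all $w\in\Phi W_\alpha$. A function $\Delta T\to K$ at stage $U$ is a function $c:T\to K(U)$. Some fibre $T'$ of $c$ has order type at least $\mu_\alpha$. Otherwise, sending an element to its value and its position in its fibre would inject $T$ into $|K|\times\mu_\alpha$. The corresponding internal fibre contains $\Delta T'$. So it contains two elements $i<j$, and by induction it is $v$-large for all $v\in W_\alpha$, hence for all $v<w$.

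Taking $T=\lambda$ shows that $\Delta\lambda$ is $w$-large for all $w\in W_\delta=W$. ∎

Thus Gitik's model separates PH from BND.

Without choice, a countable union of countable sets need not be countable. We therefore measure sets by how they are built up from unions.

**Definition 5.4.** A *gauge* is a pair $(B,W)$ of an inhabited set $B$ and a well-founded relation $W$. By recursion on $w\in W$, a set $Y$ is *$w$-narrow* if either

* $Y$ has at most one element, or
* $Y=\bigcup_{b\in B'}Y_b$, where $B'\subseteq B$ and each $Y_b$ is $v$-narrow for some $v<w$.

A class of sets is *narrow*, with gauge $(B,W)$, if each member is $w$-narrow for some $w\in W$.

By induction, subsets and images of $w$-narrow sets are $w$-narrow. Narrowness also persists if we enlarge $B$ or embed $W$ in a larger well-founded relation.

**Lemma 5.5.** *The following classes are narrow, with gauges computed from the data.*

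1. *The images of subsets of a given set.*
2. *The union of a small family of classes with given gauges.*
3. *The unions $\bigcup_{x\in X}Y_x$, where $X$ and the $Y_x$ range over given narrow classes.*
4. *The closures of sets $T$ under functions $s:X\to\mathcal PX$, where $T$ and the sets $s(x)$ range over given narrow classes. Here the closure is the least $Y\supseteq T$ such that $s(y)\subseteq Y$ for all $y\in Y$.*

*Proof.* For (1), these sets are unions of singletons. For (2), take disjoint unions of the gauges, adding a point to $B$.

For (3), let the gauges be $(B,W)$ for $X$ and $(B,V)$ for the $Y_x$. Order $V+W$ by putting all of $V$ below all of $W$. We show by induction that if $X$ is $w$-narrow, then so is $Y=\bigcup_xY_x$. If $X=\bigcup_bX_b$, group the $Y_x$ accordingly. If $X$ has at most one element, put $B'=\{b\in B\mid X\text{ is inhabited}\}$ and $Y_b=Y$. For $b\in B'$, the set $Y_b$ is some $Y_x$, so it is $v$-narrow for some $v\in V$.

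For (4), the closure is $\bigcup_nT_n$, where $T_0=T$ and $T_{n+1}=\bigcup_{y\in T_n}s(y)$. By (3) we obtain a gauge for each $n$. Now apply (2), and then (1) and (3) with index set $\mathbb N$. ∎

By (3), products $Y\times Y'$ of members of a narrow class also form a narrow class.

**Lemma 5.6 [PH].** *For every narrow class there is a size $\kappa$ with the following property. For each member $Y$ and each family $(D_i)_{i\in\kappa}$ of subsets of $Y$, there is $i\in\kappa$ such that*
$$\forall y\in Y.\ \exists j>i.\ (y\in D_i\Leftrightarrow y\in D_j).\tag{3}$$

*Proof.* Let $(B,W)$ be a gauge, and apply PH with $K=\mathcal P(B)$. We show by induction on $w$ that if $Y$ is $w$-narrow and $S\subseteq\kappa$ is $w$-large, then some $i\in S$ satisfies (3).

If $Y$ has at most one element, put $c(i)=\{b\in B\mid Y\subseteq D_i\}$. There are $i<j$ in $S$ with $c(i)=c(j)$. Since $B$ is inhabited, $Y\subseteq D_i$ if and only if $Y\subseteq D_j$. This gives (3).

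If $Y=\bigcup_{b\in B'}Y_b$, let $c(i)$ be the set of $b\in B'$ such that (3) holds at $i$ with $Y_b$ in place of $Y$. Take an inhabited fibre $S'=c^{-1}(k)$ that is $v$-large for all $v<w$. For each $b\in B'$, the induction hypothesis gives some $i\in S'$ with $b\in c(i)=k$. Hence $k=B'$, and every element of $S'$ satisfies (3). ∎

**Definition 5.7.** A functor $F:\mathbf{Set}\to\mathbf{Set}$ is *narrow* if there is a natural transformation $\operatorname{supp}$ from $F$ to the covariant power set functor such that

* the sets $\operatorname{supp}t$ lie in a narrow class, and
* each $t\in FX$ is in the image of $F(\operatorname{supp}t)\to FX$.

By naturality, $\operatorname{supp}t$ is the least subset of $X$ from which $t$ comes. So supports are invariant under natural isomorphisms of functors.

**Example 5.8.** The following functors are narrow.

1. A *symmetric container* [10] is a functor $X\mapsto\operatorname{colim}_aX^{B(a)}$, where $B$ is a diagram of sets on a small groupoid. The support of $[a,f]$ is the image of $f$. These functors preserve injections.
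2. An *image preserving QW-type* [19] is given by a signature $(B_a)_a$ and a family of pairs $l:B_a\to V$ and $r:B_{a'}\to V$ with equal images. It is an initial algebra for the quotient of $\sum_aX^{B_a}$ that identifies $(a,hl)$ with $(a',hr)$ for all such pairs and all $h:V\to X$. Again the support of $[a,f]$ is the image of $f$.
3. For a gauge $(B,W)$, let $\mathcal P_{B,W}X$ be the set of subsets of $X$ that are $w$-narrow for some $w\in W$. This functor preserves injections, and each subset is its own support.

**Proposition 5.9.** *The narrow functors that preserve injections include the identity and the constant functors, and are closed under composition. They are also closed under small limits and groupoid-indexed colimits of diagrams whose members have given gauges.*

*Proof.* The identity has singleton supports, and constant functors have empty supports. For a composite, put $\operatorname{supp}_{GF}t=\bigcup_{u\in\operatorname{supp}_Gt}\operatorname{supp}_Fu$. For a limit, put $\operatorname{supp}(t_c)_c=\bigcup_c\operatorname{supp}t_c$. In both cases injections are preserved, and the components of an element lift uniquely to this subset, so the element comes from it. Lemma 5.5 supplies the gauges.

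In a colimit over a groupoid, two representatives are identified exactly when a single arrow relates them. So injections are preserved, and $\operatorname{supp}[c,t]=\operatorname{supp}t$ is well defined. ∎

We construct final coalgebras first, because we use one in the construction of initial algebras.

**Theorem 5.10 [PH] (Final coalgebras).** *Every narrow functor $F$ that preserves injections has a final coalgebra.*

*Proof.* Consider the sets $Y\times Y$, where $Y$ is the closure of a set $\{x,x'\}$ under $y\mapsto\operatorname{supp}(\xi y)$ for some coalgebra $\xi:X\to FX$. By Lemma 5.5 they form a narrow class. Take $\kappa$ for this class from Lemma 5.6.

Define $N_i=\prod_{j<i}FN_j$ by recursion, and put $N=\prod_{i\in\kappa}N_i$. For a coalgebra $(X,\xi)$, define $\beta_i:X\to N_i$ by
$$\beta_i(x)=\big(F\beta_j(\xi x)\big)_{j<i},$$
and put $\beta=(\beta_i)_i:X\to N$. By induction, $\beta\circ f=\beta$ for every coalgebra homomorphism $f$.

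For an equivalence relation $R$ on $X$, let $\Gamma R$ be the kernel of $Fg\circ\xi$, where $g$ is any function with kernel $R$. This does not depend on $g$, because $F$ preserves injections, and it is monotone in $R$. The kernels $E_i$ of the $\beta_i$ satisfy $E_i=\bigcap_{j<i}\Gamma E_j$, and the kernel of $\beta$ is $E=\bigcap_iE_i$. By induction, any equivalence relation $R$ with $R\subseteq\Gamma R$ is contained in $E$.

We claim that $E\subseteq\Gamma E$, that is, $\beta x=\beta x'$ implies $F\beta(\xi x)=F\beta(\xi x')$. The closure $Y$ of $\{x,x'\}$ is a subcoalgebra, and neither equation changes if we pass to it. So assume $X=Y$. Apply Lemma 5.6 to the subsets $E_i$ of $Y\times Y$. We obtain $i$ such that every pair in $E_i$ lies in some $E_j$ with $j>i$, and hence in $\Gamma E_i$. Thus $E_i\subseteq\Gamma E_i$, so $E_i=E$. This proves the claim.

It follows that for every coalgebra $X$, the quotient $X/E$ is a coalgebra on which $\beta$ is injective. Let $U$ be the coproduct of all coalgebras carried by subsets of $N$, and put $Z=U/E$. Every coalgebra $X$ has a homomorphism $X\to X/E\to U\to Z$. It is unique because $\beta$ is injective on $Z$. ∎

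**Theorem 5.11 [PH] (Narrow endofunctors have initial algebras).** *Every narrow functor $F$ has an initial algebra, given by reduced inflationary iteration over a size that depends only on the gauge of $F$.*

*Proof.* Let $(B,W)$ be the gauge, and let $\zeta:Z\to\mathcal P_{B,W}Z$ be a final coalgebra. Since $\zeta$ is invertible, $\zeta^{-1}\circ\operatorname{supp}$ makes $Z$ an $F$-algebra. Take $\kappa$ from Lemma 5.6 for the class of closures under $\zeta$ of members of $\mathcal P_{B,W}Z$.

Form the reduced iteration $Q$ over $\kappa$, with surjections as covers and with $\mathcal A$ the class of all algebras. Regard each $Q_i$ as a subset of $Q_\infty$. It consists of the elements $\iota_{j,\infty}(s)$ with $j<i$ and $s\in FQ_j$. Write $h=h_\infty^Z$. By (2) and the naturality of supports,
$$\zeta\big(h(\iota_{j,\infty}s)\big)=h(\operatorname{supp}s).\tag{4}$$
Define subsets of $Z$ by $Z_i=\{z\mid\exists j<i.\ \zeta z\subseteq Z_j\}$.

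We first show by induction that $h^{-1}(Z_i)=Q_i$. The inclusion $h(Q_i)\subseteq Z_i$ follows from (4). Conversely, suppose $x=\iota_{k,\infty}(s)$ and $h(x)\in Z_i$. Put $S=\operatorname{supp}s$. By (4) there is $j<i$ with $h(S)\subseteq Z_j$, so $S\subseteq Q_j$ by induction. The element $s$ comes from some $s_0\in FS$. Let $s'$ be the image of $s_0$ in $FQ_j$. For every algebra $(A,a)$, the function $h_\infty^A$ sends both $x$ and $\iota_{j,\infty}(s')$ to $a(F(h_\infty^A|_S)(s_0))$. These functions are jointly injective by Lemma 3.1(4), so $x=\iota_{j,\infty}(s')\in Q_i$.

Now let $t\in FQ_\infty$. Put $T=h(\operatorname{supp}t)$, and let $Y$ be the closure of $T$ under $\zeta$. Apply Lemma 5.6 to the subsets $Y\cap Z_i$, obtaining an index $i$. If $y\in Y$ and $\zeta y\subseteq Z_i$, then $y\in Z_j$ for every $j>i$, so $y\in Z_i$ by (3). Since $Y$ is closed under $\zeta$, induction on $k$ now gives
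$$Y\cap Z_k\subseteq Z_i\quad\text{for all }k\in\kappa.$$
Every element of $Q_\infty$ lies in some $Q_k$, so every element of $T$ lies in some $Z_k$. Therefore $T\subseteq Z_i$, and so $\operatorname{supp}t\subseteq Q_i$. Hence $t$ comes from $FQ_i$. We have shown that $F$ covers the union $(q_i)_i$, and Theorem 3.4 applies. ∎

Combining these theorems with Proposition 5.3 gives the following, whether or not WISC holds in the topos.

**Corollary 5.12 [ZF].** *In the topos of sheaves on any small site, all image preserving QW-types exist, and every symmetric container has an initial algebra and a final coalgebra.*

## 6 An endofunctor with no initial algebra

Write $X^{\mathbb N}/\mathrm{fin}$ for the set of sequences in $X$ modulo eventual equality, and put
$$H(X)=1+X^{\mathbb N}/\mathrm{fin}\;\cong\;1+\operatorname{colim}_{m\in\mathbb N}X^{\{n\,\mid\,n\ge m\}}.$$
This functor is a countable colimit of representables, so it is petty, and it is sized under WISC. It also preserves injections. What it lacks is supports.

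**Lemma 6.1 [ZF].** *Suppose that for every ordinal $\delta$ there is a function assigning to each limit ordinal $\lambda\le\delta$ a nonempty set $O_\lambda$ of unbounded sequences $\mathbb N\to\lambda$, any two of which are eventually equal. Then $H$ has no initial algebra.*

*Proof.* Suppose $(I,\iota)$ is initial, and fix $\delta$. For $\alpha\le\delta$ define $x_\alpha\in I$ by
$$x_0=\iota(*),\qquad x_{\alpha+1}=\iota[(x_\alpha)_n],\qquad x_\lambda=\iota[(x_{s(n)})_n]\ \text{ for }s\in O_\lambda.$$
The last value does not depend on $s$. Make $\delta+1$ an algebra by
$$*\mapsto0,\qquad [s]\mapsto\min\Big(\delta,\ \min_m\sup_{n\ge m}(s(n)+1)\Big).$$
By induction, the homomorphism from $I$ sends $x_\alpha$ to $\alpha$. So $I$ maps onto $\delta+1$ for every $\delta$, which is impossible. ∎

**Theorem 6.2.** *If ZFC with a proper class of strongly compact cardinals is consistent, then so is ZF together with the statement that $H$ has no initial algebra.*

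*Proof.* We use the following features of Gitik's construction [9]; see [18] for an exposition. It starts from a model $M$ of ZFC. For each uncountable regular cardinal $\alpha$ of $M$, it adds an injective unbounded sequence $C_\alpha:\mathbb N\to\alpha$. The resulting model $N$ of ZF consists of the values of the hereditarily symmetric names for a certain group of automorphisms. The canonical name $\dot C_\alpha$ is hereditarily symmetric. Each automorphism acts on $\dot C_\alpha$ by composing it with a permutation of $\alpha$ that moves only finitely many points.

Let $\dot O_\alpha$ name the set of all images of $\dot C_\alpha$ under the group. Every automorphism fixes this name, and its members are hereditarily symmetric. Hence for each $\delta$, the function $\alpha\mapsto O_\alpha$ on the uncountable $M$-regular cardinals $\alpha\le\delta$ belongs to $N$. Because $C_\alpha$ is injective, each member of $O_\alpha$ differs from it in only finitely many places.

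In $M$, choose an increasing cofinal function $f_\lambda:\mathrm{cf}^M(\lambda)\to\lambda$ for each limit $\lambda\le\delta$. Assign to $\lambda$ the set $\{f_\lambda\}$ if $\mathrm{cf}^M(\lambda)=\omega$, and the set $\{f_\lambda\circ s\mid s\in O_{\mathrm{cf}^M(\lambda)}\}$ otherwise. This assignment lies in $N$, so Lemma 6.1 applies there. ∎

Theorem 6.2 concerns ZF itself. We have not constructed a counterexample with a hierarchy of universes.

## 7 Related and future work

Sizes and inflationary iteration in categories come from Pitts and Steenkamp [17]. Van den Berg [4] has recently given constructive proofs of Adámek's theorem, its version for pointed endofunctors, and the small object argument. The hypothesis in these results is again preservation of colimits. Wißmann and Milius [20] construct initial algebras of accessible functors from recursive coalgebras. Adámek, Milius and Moss [3] construct them for functors that preserve monomorphisms, starting from an algebra whose structure map is monic. Finding such an algebra without choice is the difficulty that Section 5 addresses.

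Weakening preservation of colimits by means of a factorization system is a classical idea, due to Koubek and Reiterman [15] and Kelly [14]. Theorem 3.4 is a constructive result of this kind. It has a cost: joint images are formed impredicatively, whereas [17] and [4] work predicatively.

Blass [5] showed in ZF that free algebras for infinitary equational theories exist when there are arbitrarily large regular cardinals, and that they can fail to exist in Gitik's model. Levy [16] relates that hypothesis to set generation principles in classical logic. BND is a constructive form of it. Blass's counterexample uses equations between nested terms. Theorem 6.2 shows that the failure already occurs for a single endofunctor of $\mathbf{Set}$, with no further equations.

The idea of treating descendants one finite depth at a time, used in Lemma 5.5(4), is Jech's [12]. It was extended by Holmes [11] and by Swan [19], who constructed image preserving QW-types in ZF. These arguments use order types of sets of ordinals, and Lemma 5.6 replaces that step by a colouring argument. The last step of Theorem 5.10, a quotient by the greatest congruence, follows Aczel and Mendler [1]. That theorem also supplies a class of examples for the coalgebraic question raised in [17, Section 5].

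Swan asks whether image preserving QW-types exist in IZF. Theorem 5.11 proves that they exist in IZF + PH, and Corollary 5.12 shows that no sheaf topos over a model of ZF is a counterexample. The question itself remains open. A constructive proof of PH would settle it, and would make Theorems 5.10 and 5.11 unconditional. The simplest instance asks, for each set $K$, for a size $\kappa$ such that every function $\kappa\to K$ takes equal values at some $i<j$. This is a positive form of Hartogs' lemma, and we know neither a constructive proof of it nor a model in which it fails.
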